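# Dissipative barriers: one equation, solved in two ways

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs of the three main results of Stepanenko on spectral inclusion and pollution for dissipative barriers. The two half-line results come from one scalar equation, solved for one factor in a spectral gap and for the exponent in a band. The abstract enclosure for projections is the triangle inequality. The same equation gives the rate $\log R/R$ at embedded resonances, and the rate $1/R$ for integrable potentials with no analyticity assumption.

## 1. Known results and what is new

The dissipative barrier method approximates $T=T_0+i\gamma$ by $T_0+i\gamma s_n$, where $s_n\to I$ strongly. Stepanenko [S] proved three main results about this limit.

- **(A)** Non-convex enclosures for the limiting essential spectrum when $T_0$ is self-adjoint [S, Theorem 2.11].
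- **(B)** For Sturm–Liouville operators with barrier $i\gamma\chi_{[0,R]}$, exponential convergence of eigenvalues and an enclosure for spectral pollution [S, Theorems 3.8, 3.9].
- **(C)** For the same operators, approximation of the essential spectrum of $T$ by eigenvalues, with error $O(1/R)$ [S, Theorem 4.6].

Earlier, Marletta and Scheichl [MS] proved exponential convergence for small $\gamma$, and Hinchcliffe and Strauss [HS] treated projections $s_n$. The limiting essential spectrum is studied by Bögli [B]. The recent theorem of Colbrook and Marletta [CM] concerns a different limit, domain truncation with a fixed barrier. I know of no proofs of (A)–(C) other than Stepanenko's.

**The simplification.** The eigenvalue condition has the form $b_1a_2=e^{iRh}\,b_2a_1$, where $b_1,b_2,h$ do not depend on $R$. In a gap we solve for $b_1$, and in a band we solve for $h$. Both times the result is

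$$\text{a fixed holomorphic function}=\text{a uniformly small one}.$$

This makes the following parts of [S] unnecessary:

- the second characteristic function;
- the closedness and compactness arguments for the exceptional set;
- both frozen-coefficient approximations;
- the winding-number and inverse-function lemma;
- the approximate zeros, the contours built around them, and the estimates on those contours.

In (A), shifting the barrier by $i\gamma/2$ replaces the inner-product computations for projections.

**New statements.** The enclosure for projections holds whenever $0\le s_n\le I$ (Theorem 2). Theorem 3 gives the exact rate at embedded resonances, which was conjectured in [S, Example 5.2] to be slower than $1/R$. Theorem 4 proves (C) for all $L^1$ potentials, where [S] needs exponential decay or dilation analyticity.

**Credit for the tools.** Matching solutions at $R$ and using Rouché's theorem are retained from [S]. Taking a logarithm is the classical device behind quantization conditions. For zero background potential, Golinskii and Stepanenko [GS] use related fixed-point equations.

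Sections 3 and 4 contain the complete proofs of (A)–(C). They use no result from [S].

## 2. The half-line theorem

Let $\tau u=r^{-1}(-(pu')'+qu)$ on $[0,\infty)$. Here $p\neq0$ and $q$ are complex, $r>0$, and $1/p,q,r\in L^1_{\rm loc}[0,\infty)$. Pointwise, $u'$ means $(pu')/p$. For $\eta\in\mathbb C$, let $T_0$ be the restriction of the maximal operator $T_{\max}$ in $L^2_r(0,\infty)$ by the condition

$$L_0u:=\cos\eta\;u(0)-\sin\eta\;(pu')(0)=0 .$$

Fix $\gamma\in\mathbb C\setminus\{0\}$ and a sequence $R_n\to\infty$. Put $T=T_0+i\gamma$ and $T_R=T_0+i\gamma\chi_{[0,R]}$.

The essential spectrum $\sigma_e(H)$ is the set of $\lambda$ for which there are unit vectors $u_n\rightharpoonup0$ with $(H-\lambda)u_n\to0$. *Spectral pollution* means the subsequential limits of points $\lambda_n\in\sigma(T_{R_n})$ that lie outside $\sigma(T)$.

Call a family of solutions of $\tau\varphi=z\varphi$ a *wave* if

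$$(\varphi,\varphi')(x,z)=e^{ik(z)x}\,\Phi(x,z),$$

where the *exponent* $k$ and the *amplitude* $\Phi(x,\cdot)$ are holomorphic, and $\Phi$ is bounded in $x$, locally uniformly in $z$. The standing hypothesis is Assumption 2 of [S]:

> **(H)** On $\mathbb C\setminus\sigma_e(T_0)$ there are waves $\psi_\pm$ with exponents $\pm k$, where $\operatorname{Im}k>0$. For each $z$ they are linearly independent, and $\psi_+$ spans the $L^2_r$ solutions.

Let $\Psi$ be the amplitude of $\psi_+$. As in [S], we work near a point $\mu+i\gamma\notin\sigma_e(T_0)$. We use two waves $\varphi_1,\varphi_2$ near $\mu$, with exponents $k_j$ and amplitudes $\Phi_j$, and put

$$h=k_1-k_2,\qquad b_j(z)=L_0\varphi_j(\cdot,z),\qquad a_j(R,z)=\det\big(\Phi_j(R,z),\Psi(R,z+i\gamma)\big).$$

There are two cases.

- **Gap.** Here $\mu\notin\sigma_e(T_0)$ and $(\varphi_1,\varphi_2)=(\psi_+,\psi_-)$. We write $\mu+i\gamma\in S_{\mathfrak p}$ if $\liminf_n|a_2(R_n,\mu)|=0$.
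- **Band.** Here $\mu$ and $h(\mu)$ are real, and $\operatorname{Im}h(z)>0$ when $\operatorname{Im}z>0$. We write $\mu+i\gamma\in S_{\mathfrak r}$ if $\liminf_{R\to\infty}|b_1b_2a_1a_2|=0$ at $z=\mu$.

Assumption 3 of [S] gives the band case at each interior point of $\sigma_e(T_0)\subset\mathbb R$, with $\varphi_1,\varphi_2$ the continuations of $\psi_+$ from above and below. The sets $S_{\mathfrak p}$ and $S_{\mathfrak r}$ are exactly those of [S], whose functions are $\Lambda=-a_2$, $\beta_u=b_2a_1$ and $\beta_l=-b_1a_2$.

**Theorem 1 (results (B) and (C)).** *Assume (H).*

1. *In the gap case, let $\mu$ be an isolated eigenvalue of $T_0$ with $\mu+i\gamma\notin S_{\mathfrak p}$. There are $C,\beta>0$ such that, for large $n$, $T_{R_n}$ has an eigenvalue within $Ce^{-\beta R_n}$ of $\mu+i\gamma$.*
2. *The spectral pollution of $(T_{R_n})$ lies in $\sigma_e(T_0)\cup S_{\mathfrak p}$.*
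3. *In the band case, let $\mu+i\gamma\notin S_{\mathfrak r}$. There is $C>0$ such that, for large $R$, $T_R$ has an eigenvalue within $C/R$ of $\mu+i\gamma$.*

I have made explicit three conventions on which the proofs in [S] rely:

- The amplitude bounds are locally uniform in $z$. This is used there in Proposition 3.6 and Theorems 3.8, 3.9 and 4.6.
- The solution $\psi_+$ spans the $L^2_r$ solutions. This is used in Lemmas 3.4 and 4.3.
- The eigenvalue in part 1 is isolated. This is the finite order $\nu$ in the proof of Theorem 3.8. The appendix shows that part 1 is false without it.

## 3. Proof of Theorem 1

We work on a small disc about $\mu$, independent of $R$, on which $a_j$ and $b_j$ are holomorphic and uniformly bounded. Throughout, $R$ is large. We use two textbook facts.

**(F1)** Let $f_R$ be holomorphic and uniformly bounded near $\mu$, with $|f_R(\mu)|\ge c>0$. By Schwarz's lemma, $|f_R/f_R(\mu)-1|\le\frac12$ on a fixed smaller disc. There $1/f_R$ and a holomorphic branch of $\log f_R$ are uniformly bounded.

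**(F2)** Let $f$ have a zero of order $\nu\ge1$ at $\mu$, so that $|f(z)|\ge c_f|z-\mu|^\nu$ nearby. Let $t$ be small, and let $g$ be holomorphic with $|g|<c_ft^\nu$ on $|z-\mu|\le t$. By Rouché's theorem, $f=g$ has a solution in this disc.

### The equation

An eigenfunction of $T_R$ with eigenvalue $z+i\gamma$ solves $\tau u=zu$ on $[0,R]$ and is a multiple of $\psi_+(\cdot,z+i\gamma)$ on $[R,\infty)$. So $z+i\gamma$ is an eigenvalue exactly when some nonzero solution of $\tau u=zu$ satisfies

$$L_0u=0,\qquad L_Ru:=\det\big((u,u')(R),\Psi(R,z+i\gamma)\big)=0 .$$

We have $L_0\varphi_j=b_j$ and $L_R\varphi_j=e^{ik_jR}a_j$. Wherever $\varphi_1,\varphi_2$ are independent, the condition is therefore the vanishing of a $2\times2$ determinant:

$$b_1a_2=e^{iRh}\,b_2a_1. \tag{E}$$

### In a gap, solve for $b_1$

Let $R=R_n$ and $\mu+i\gamma\notin S_{\mathfrak p}$. By (F1), $1/a_2$ is bounded. Also $\operatorname{Im}h=2\operatorname{Im}k\ge c>0$. So (E) reads

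$$b_1(z)=e^{iRh}\,b_2a_1/a_2=O(e^{-cR}). \tag{1}$$

The zeros of $b_1$ are the eigenvalues of $T_0$. In part 1, $\mu$ is thus a zero of finite order $\nu$, and (F2) with $t=Ce^{-cR/\nu}$ proves the claim.

For part 2, let $\mu+i\gamma\notin\sigma(T)\cup\sigma_e(T_0)\cup S_{\mathfrak p}$. This is the gap case with $b_1(\mu)\ne0$. Hence (1) has no solution in a fixed disc about $\mu$ for large $n$. Part 2 follows, because outside $\sigma_e(T_0)$ the spectrum of $T_R$ consists of eigenvalues (see the note below).

### In a band, solve for $h$

First, $h'(\mu)\neq0$. Otherwise the leading Taylor term of $h-h(\mu)$ would have degree at least two, so its imaginary part would be negative on some ray into the upper half-plane.

Since $\mu+i\gamma\notin S_{\mathfrak r}$ and $h(\mu)$ is real, (F1) applied to numerator and denominator gives

$$\frac{e^{-iRh(\mu)}\,b_1a_2}{b_2a_1}=e^{\ell_R},$$

with $\ell_R$ holomorphic and uniformly bounded. Adding $2\pi i$ if necessary, we take $\ell_R(\mu)\ne0$. Now (E) says $e^{iR(h-h(\mu))}=e^{\ell_R}$, which holds if

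$$h(z)-h(\mu)=\frac{\ell_R(z)}{iR}. \tag{2}$$

By (F2) with $\nu=1$ and $t=C/R$, there is a solution $z_R$ with $|z_R-\mu|\le C/R$. Moreover $z_R\neq\mu$, since $\ell_R(\mu)\neq0$.

It remains to check that $\varphi_1,\varphi_2$ are independent at $z_R$, a point left tacit in [S]. Where they are dependent, (E) holds for every $R$. But at a fixed $z$ with $\operatorname{Im}z>0$, (E) fails for large $R$. So their Wronskian at $x=0$, which is holomorphic in $z$, is not identically zero. It therefore has no zeros in a punctured disc about $\mu$. This proves part 3. ∎

**Note.** For completeness, here is the standard fact used in part 2, which [S] also uses. Suppose $\lambda\notin\sigma_e(T_0)$ is not an eigenvalue of $T_R$. A closed operator with no singular sequence has closed range [EE, Theorem IX.1.3]. So $T_0-\lambda$ has closed range, and so does its one-dimensional extension $T_{\max}-\lambda$. The latter range contains every compactly supported $f\in L^2_r$ (solve backwards from beyond the support), so it is all of $L^2_r$.

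Given $f$, solve $(T_{\max}-\lambda)v=f$. Keep $v$ on $[R,\infty)$ and continue it to $[0,R]$ by the equation with the barrier. Continue $\psi_+(\cdot,\lambda)$ likewise to a homogeneous solution $w$. Then $L_0w\ne0$, so subtracting a multiple of $w$ from $v$ enforces the boundary condition. Thus the closed operator $T_R-\lambda$ is bijective.

## 4. The abstract theorem

In this section $T_0$ is any self-adjoint operator and $\gamma>0$. The $s_n$ are self-adjoint, uniformly bounded and strongly convergent to $I$. Put

$$T_n=T_0+i\gamma s_n,\qquad s_-=\liminf_n\min\sigma(s_n),\qquad s_+=\limsup_n\max\sigma(s_n).$$

Let $\Sigma$ be the set of $\lambda$ for which, along a subsequence, there are unit vectors $u_n\rightharpoonup0$ in $D(T_0)$ with $(T_n-\lambda)u_n\to0$ or $(T_n-\lambda)^*u_n\to0$. In the notation of [S], $\Sigma=\sigma_e((T_n))\cup\sigma_e((T_n^*))^*$.

**Theorem 2 (result (A)).** *Let $\lambda=x+iy\in\Sigma$.*

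*(a) If $c\in\mathbb R$ and $\limsup\|\gamma s_n-c\|\le\rho$, then $\operatorname{dist}(\lambda,\sigma_e(T_0)+ic)\le\rho$. In particular, if $0\le s_n\le I$, the choice $c=\rho=\gamma/2$ gives*

$$0\le y\le\gamma,\qquad \operatorname{dist}(x,\sigma_e(T_0))\le\sqrt{y(\gamma-y)} .$$

*(b) Suppose $\operatorname{Im}\langle s_nu_n,T_0u_n\rangle\to0$ whenever $(u_n)$ and $(T_0u_n)$ are bounded. Then $x\in\sigma_e(T_0)$ and $\gamma s_-\le y\le\gamma s_+$.*

*Proof.* (a) The operator $N=T_0+ic$ is normal and $\limsup\|T_n-N\|\le\rho$. In both cases of the definition of $\Sigma$, the triangle inequality gives $\limsup\|(N-\lambda)u_n\|\le\rho$.

Let $0\le d<\operatorname{dist}(\lambda,\sigma_e(N))$. The spectral projection $P$ of $N$ for the closed disc of radius $d$ about $\lambda$ has finite rank, so $Pu_n\to0$. Hence $\|(N-\lambda)u_n\|\ge d\|(I-P)u_n\|\to d$, and $d\le\rho$.

(b) The bounds on $y$ follow from (a) with $c\pm\rho=\gamma s_\pm$. The sequence $(T_0u_n)$ is bounded, and expanding the square of the vanishing norm gives

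$$\|(T_0-x)u_n\|^2+\|(\gamma s_n-y)u_n\|^2\mp2\gamma\operatorname{Im}\langle s_nu_n,T_0u_n\rangle\to0 .$$

The last term tends to zero, so $(T_0-x)u_n\to0$. ∎

**Corollary.** *If $0\le s_n\le I$, or if the hypothesis of (b) holds, then each discrete eigenvalue $\lambda_0$ of $T$ is a limit of points of $\sigma(T_n)$, and there is no pollution near $\lambda_0$.*

In [S] this is deduced from a theorem of Bögli [B]. Here is a direct version of that argument.

*Proof.* By Theorem 2, a small closed disc $K$ about $\lambda_0$ misses $\Sigma$ and the rest of $\sigma(T)$. Let $\lambda\in K\setminus\{\lambda_0\}$, and suppose $(T_n-\lambda)u_n\to0$ for unit vectors along a subsequence. Since $s_n\to I$ strongly, every weak limit point of $(u_n)$ is orthogonal to the range of $(T-\lambda)^*$, and so is zero. Then $\lambda\in\Sigma$, a contradiction. The same applies to the adjoints.

So for large $n$ the resolvents of $T_n$ exist and are uniformly bounded at $\lambda$, and hence near $\lambda$. This excludes pollution and gives a uniform bound on $\partial K$. If $K$ missed $\sigma(T_n)$ for infinitely many $n$, the maximum principle would give the same bound at $\lambda_0$. That is impossible, because an eigenvector $v$ of $T$ for $\lambda_0$ satisfies $(T_n-\lambda_0)v=i\gamma(s_n-I)v\to0$. ∎

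## 5. Two further consequences of (E)

We return to the half-line. This section is not needed for (A)–(C).

**Theorem 3 (embedded resonances).** *In the band case, suppose $\liminf_{R\to\infty}|a_j(R,\mu)|>0$ for $j=1,2$. Suppose $b_1/b_2=(z-\mu)^m g(z)$, where $m\ne0$ is an integer and $g$ is holomorphic with $g(\mu)\neq0$. Then*

$$\operatorname{dist}(\mu+i\gamma,\sigma(T_R))\sim\frac{|m|}{|h'(\mu)|}\,\frac{\log R}{R}.$$

*Proof.* Some $b_j(\mu)$ vanishes. At $z=\mu$, the solutions with $L_0u=0$ are then the multiples of $\varphi_j$, and $L_R\varphi_j\neq0$. So $\mu+i\gamma$ is not an eigenvalue. As in Section 3, $\varphi_1,\varphi_2$ are independent on a punctured disc, so there (E) describes the spectrum.

Put $\alpha=h'(\mu)$ and $\zeta_0=im/\alpha$. Write $z-\mu=\zeta\log R/R$ with $0<|\zeta|\le2|\zeta_0|$. Then $R(h-h(\mu))=\alpha\zeta\log R+o(1)$. By (F1), equation (E) becomes

$$e^{i\alpha\zeta\log R}=\Big(\frac{\zeta\log R}{R}\Big)^m e^{\ell_R},$$

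with a new uniformly bounded holomorphic $\ell_R$. Taking logarithms near $\zeta_0$ gives

$$i\alpha(\zeta-\zeta_0)=O(\log\log R/\log R),$$

so (F2) yields solutions $\zeta\to\zeta_0$. Conversely, taking moduli shows that every solution satisfies $|\alpha\zeta|\log R\ge(|m|-o(1))\log R$. Thus $|\zeta|\ge|\zeta_0|-o(1)$. ∎

Consider the integrable potentials of [S, Example 4.1], which include the example where the conjecture was made. There $h=2\sqrt z$ and $a_j(R,\mu)\to i(\sqrt{\mu+i\gamma}\mp\sqrt\mu)\ne0$. The two waves are independent at $\mu$, so at a resonance exactly one $b_j$ vanishes. At a resonance of order $m$, the distance is therefore asymptotic to $m\sqrt\mu\,\log R/R$.

**Theorem 4 (all integrable potentials).** *Let $p=r=1$, let $q\in L^1(0,\infty)$ be complex, and let $\mu>0$ with $\mu+i\gamma\notin[0,\infty)$. Let $f_\pm\sim e^{\pm i\sqrt\mu x}$ be the Jost solutions at energy $\mu$. If $L_0f_+$ and $L_0f_-$ are nonzero, then for large $R$, $T_R$ has an eigenvalue within $C/R$ of $\mu+i\gamma$.*

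For real $q$ and $\eta$ the last hypothesis always holds, since $f_+$ and $f_-=\overline{f_+}$ are independent.

*Proof.* Off $[0,\infty)$, the Jost solution $\psi_+$ spans the $L^2$ solutions. Its amplitude is holomorphic in $\lambda$ and satisfies $\Psi(x,\lambda)\to(1,i\sqrt\lambda)$ locally uniformly as $x\to\infty$ [N, Appendix II].

Near $\mu$ put $k_{1,2}=\pm\sqrt z$, using the branch that is positive at $\mu$. Let $\varphi_j$ be the solution with the Cauchy data of $e^{ik_jx}$ *at $x=R$*. These solutions are independent, so (E) applies. Now $a_j\to i(\sqrt{z+i\gamma}-k_j)\ne0$, and $b_j$ depends on $R$. The function $v=e^{-ik_jx}\varphi_j$ satisfies

$$v(x)=1+\int_x^R\frac{e^{2ik_j(t-x)}-1}{2ik_j}\,q(t)v(t)\,dt,\qquad v'(0)=-\int_0^Re^{2ik_jt}q(t)v(t)\,dt .$$

Fix $K$ and let $R\to\infty$ with $|z-\mu|\le K/R$. Then $R|\operatorname{Im}k_j|$ is bounded. So the kernel is at most $C_K|q(t)|$ in modulus, and the $n$th term of the Volterra series is at most $(C_K\|q\|_1)^n/n!$. By dominated convergence, $v(x)$ and $v'(0)$ tend to their values for $z=\mu$, $R=\infty$. That is, $b_{1,2}\to L_0f_\pm$.

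Hence $b_1a_2/(b_2a_1)$ converges, uniformly on these discs, to a nonzero constant independent of $K$. For large $R$, the function $\ell_R$ in (2) therefore exists on $|z-\mu|\le K/R$ and satisfies $|\ell_R|\le M$, with $M$ independent of $K$. Apply (F2) to (2) with $f=h-h(\mu)$, $K>M/c_f$ and $t=K/R$. ∎

## Appendix: the eigenvalue in Theorem 1(1) must be isolated

On $[0,2\pi)$ put $\zeta=e^{ix}$, $g=e^{(1+i/2)x}$ and

$$p=\zeta^{-1}g^{-2},\qquad r=\zeta g^{-2}=e^{-2x},\qquad q=(pg')'/g .$$

Extend $p,q,r$ periodically. On the first period, the solutions of $\tau u=zu$ are

$$u=g\,y(\zeta),\qquad pu'=g^{-1}\big((1+\tfrac i2)\,y/\zeta+iy'\big),\qquad\text{where }y''=zy .$$

So the period map on $(u,pu')$ is $\operatorname{diag}(-e^{2\pi},-e^{-2\pi})$ for every $z$. The Neumann Green function then decays exponentially for every $z$, so the essential spectrum is empty for every boundary condition. Hypothesis (H) holds with $k=\frac12+i$, with $\psi_+$ the Dirichlet solution and $\psi_-$ the Neumann solution.

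Take $\eta=0$. Then $b_1\equiv0$, every $z$ is an eigenvalue of $T_0$, and (E) reduces to $a_1=0$. For $R_n=(2n+1)\pi$, the $a_j$ do not depend on $n$.

Let $\gamma\neq0$ be small. Then $a_2(R_n,0)\ne0$ by continuity from $\gamma=0$. Also $a_1(R_n,0)\ne0$, because at $\zeta=-1$ the Dirichlet solution has $y'/y=-\sqrt z\coth(2\sqrt z)$, which is holomorphic and nonconstant near $z=0$. So $i\gamma$ is an eigenvalue of $T$ outside $S_{\mathfrak p}$, yet a fixed neighbourhood of it contains no eigenvalue of any $T_{R_n}$.
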